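# Flips and trits connect almost all domino tilings of the 3-torus with a given flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flips and trits, the two basic local moves on three-dimensional domino tilings, preserve flux. On the torus they do not connect all tilings of equal flux. Freire, Klivans, Milet and Saldanha observed experimentally that they seem to connect most tilings of zero flux. We prove this. Outside a stretched-exponentially small fraction of the tilings of $(\mathbb Z/n)^3$, flux is a complete invariant. No refinement or added space is needed.

## 1. Introduction

Let $n$ be even. We call the vertices of the torus $(\mathbb Z/n)^3$ *cells* and colour them black and white by parity. A *tiling* is a perfect matching, and its edges are *dominoes*.

A *flip* replaces two dominoes on a unit square by the other two edges of the square. A *trit* replaces three dominoes covering a unit cube minus two opposite corners by the other matching of these six cells. We write $t\sim t'$ if the tilings are joined by flips and trits.

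Orient each edge from black to white. Its direction, one of $\pm e_1,\pm e_2,\pm e_3$, is its *type*. The *flux* $\phi(t)\in\mathbb Z^3$ records the net number of dominoes crossing a plane perpendicular to each axis. The types of the dominoes sum to $n\phi(t)$, and the cycle $t-t'$ has homology class $\phi(t)-\phi(t')$. Flips and trits preserve flux. The *base tiling* $t_\oplus$, made of vertical dominoes between heights $2i$ and $2i+1$, has flux zero.

### Previous results

- Freire, Klivans, Milet and Saldanha [FKMS] proved that tilings of equal flux become connected by flips and trits after sufficiently many refinements of the lattice. They found a zero-flux tiling of a torus that admits neither move. They also reported experiments indicating that most zero-flux tilings of a torus are connected to $t_\oplus$ [FKMS, §4].
- Saldanha [S1, S2] proved that flips and trits have a giant component for boxes with a **fixed** base (with sides at least 3 and even area) and height tending to infinity. He conjectured a related statement, for flips and the twist invariant, when all three sides grow [S2, Conjecture 1.1].
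- Milet and Saldanha [MS] proved connectivity for boxes of height two. Hartarsky, Lichev and Toninelli [HLT] proved that every tiling of a box with all sides at least 2 admits a flip or a trit. For the cube of side $n$, they showed that all components under switching cycles of length at most 10 have size at least $2^{cn}$.
- Chandgotia, Sheffield and Wolfram [CSW] showed that larger moves do not remove all obstructions. For every $K$, some tilings of $\mathbb Z^3$ admit finite rearrangements but none involving fewer than $K$ dominoes.

See [KS] for a survey. To my knowledge, no giant component was known, for any fixed finite set of local moves, on tori or boxes of size $n\times n\times n$.

### The new result

**Theorem.** *Let $\gamma=1/5000$. For all sufficiently large even $n$, there is a set $\mathcal G$ containing all but a fraction $e^{-n^\gamma}$ of the tilings of $(\mathbb Z/n)^3$ such that*
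$$t\sim t'\iff \phi(t)=\phi(t')\qquad(t,t'\in\mathcal G).$$
*Moreover, each of the following holds with probability at least $1-e^{-n^\gamma}$.*

1. *A uniformly random tiling of flux zero is connected to $t_\oplus$ by flips and trits.*
2. *Two independent uniformly random tilings, conditioned to have equal flux, are connected by flips and trits.*

The exceptional set cannot be removed, since the frozen tiling of [FKMS] lifts to every $n$ divisible by 8. We do not settle the corresponding questions for boxes, or for flips alone.

### Method

The key idea comes from [S1]. A tiling is a path of cross-sections, floors of vertical dominoes can be moved freely by flips, and enough such floors allow homotopies of the path to be carried out. For a fixed base, a tall random tiling already contains many such floors. On a large torus it typically contains none, so we have to create them.

Section 2 shows that a bounded patch of vertical floors suffices for a bounded rearrangement. Sections 3 and 4 connect tilings by rearrangements of diameter $O(n^{1/8})$. Sections 5 and 6 show that, in a random tiling, patches can be spread from a rare seed over the whole torus. This is in the spirit of critical droplets in bootstrap percolation [AL]. Section 7 combines the patches into complete floors.

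We use four standard results.

- **Isoperimetry.** A finite $U\subset\mathbb Z^3$ has at least $6|U|^{2/3}$ boundary edges. If a box of bounded aspect ratio is split into two sets of size at least $V$, then at least $cV^{2/3}$ of its edges join them.
- **Necklace splitting** [GW]. A string of beads of $k$ kinds can be divided into two parts using at most $k$ cuts, so that the counts of each kind in the two parts differ by at most one.
- **The permanent bound** [E, F]. A 6-regular bipartite graph with $2N$ vertices has at least $(6/e)^N$ perfect matchings.
- **The chessboard estimate** [FILS]. If spins $(\tau_v)$ on the even torus are reflection positive across all coordinate planes bisecting edges, then
$$\mathbb P(\tau_v\in A_v\ \forall v)\le\prod_v\mathbb P(\tau_w\in A_v\ \forall w)^{1/n^3}.$$

Distances are in the maximum norm unless stated otherwise. Sections 2 and 3 apply to any torus with even sides, large enough for the boxes considered to embed.

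## 2. Using extra vertical space

Fix a coordinate direction $u$ and call it *up*. This defines floors, columns, and horizontal and vertical dominoes.

Suppose that no horizontal domino meets the four cells in the two floors directly above a horizontal domino $d$. These cells then form two vertical dominoes, and two flips raise $d$ by two floors. Moving the highest dominoes first gives the following principle (compare [S1, Lemma 5.3]).

**Shifting.** *Within an interval of floors, flips can raise horizontal dominoes by any even amounts that preserve their strict order in each column. The same holds for lowering.*

The next lemma is a quantitative version of the Hamiltonian path argument of [S1], with trits allowed.

**Lemma 1.** *Let $C$ be an $a\times a\times K$ box. Suppose that $s,s'$ differ only in dominoes contained in $C$, that no horizontal domino crosses the boundary of $C$, and that each tiling has at most $m$ horizontal dominoes in $C$. If $K\ge4am$, then $s\sim s'$.*

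*Proof.* Call a vertical edge *occupied* if its lower end is black and it is a domino, or if its lower end is white and it is not a domino. The edges below and above a cell have the same state, unless the cell belongs to a horizontal domino. In that case, going up, the state changes from occupied to empty at the black cell and from empty to occupied at the white cell.

Thus a tiling of $C$ describes particles on the $a\times a$ grid, with height as time. A horizontal domino is a *hop* $(xy)$ from an occupied site $x$ to an adjacent empty site $y$, on a floor where column $x$ is black. Conversely, every legal schedule of hops, with disjoint hops on each floor, gives a tiling. The tilings $s,s'$ have the same initial and final particle configurations.

List the hops by height to get a word. Every legal word of length at most $K/2$ can be scheduled, by placing each hop one or two floors above its predecessor. Lowering all hops as far as possible gives a schedule that depends only on the word, up to commuting adjacent hops on disjoint sites. So all schedules of such words are flip equivalent.

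A flip on two consecutive floors cancels $(xy)(yx)$. For a unit square with sites $1,2,3,4$ in cyclic order we also have:

- $(12)(34)=(14)(32)$ if exactly $1,3$ are occupied, by a flip within one floor;
- $(12)(23)=(14)(43)$ if only $1$ is occupied, by a trit on two consecutive floors;
- $(12)(41)=(32)(43)$ if only $2$ is empty, by a trit on two consecutive floors.

These relations replace any hop $(12)$ by three hops on the other sides of the square:

| Occupied among $3,4$ | Replacement |
|---|---|
| neither | $(12)=(12)(23)(32)=(14)(43)(32)$ |
| both | $(12)=(12)(41)(14)=(32)(43)(14)$ |
| only $3$ | $(12)=(12)(34)(43)=(14)(32)(43)$ |
| only $4$ | $(12)=(43)(34)(12)=(43)(14)(32)$ |

Take the Hamiltonian path that traverses the rows of the grid in alternating directions. Push each hop between two rows towards the end where the path joins them. Both words become words of length at most $2am\le K/2$ that use only edges of this path.

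On a path, particles keep their order. If some particle hops in both directions, choose two opposite hops of one particle that are as close as possible in the word. They have the form $(xy)$ and $(yx)$. No hop between them touches $x$ or $y$, since a particle entering $x$ would have to turn back and would give a closer pair. So the two hops can be commuted together and cancelled.

We may therefore assume that every particle moves monotonically. Its hops are then determined by its endpoints. Two particles that visit the same site move in the same direction, and the leading one leaves before the other arrives. Hence the two words agree up to commutations. ∎

Put $K(D)=10^5D^4$. In the next lemma the third coordinate is height.

**Lemma 2.** *Suppose that $s,s'$ differ only in dominoes contained in $[-D,D]^3$, and that no horizontal domino meets*
$$C=[-5D,5D]^2\times(D,D+K(D)].$$
*Then $s\sim s'$.*

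*Proof.* In each tiling, let $X$ be the set of horizontal dominoes meeting
$$\{v:\ |v_1|+|v_2|\le v_3+3D,\ v_3\le D\}.$$
This region contains $[-D,D]^3$. Any horizontal domino above a member of $X$, at height at most $D$, also belongs to $X$. So we can raise all of $X$ by $6D$, into $C$.

The resulting tilings have the same horizontal dominoes outside $C$ and the same dominoes crossing the top of $C$. Following each column upward from there, we see that they differ only in dominoes contained in $C$. Apply Lemma 1 with $a\le11D$ and $m\le605D^3$. ∎

A *$u$-path* is a sequence of cells in which each cell $v$ is followed by $v+u$, or by $v'+u$ where $vv'$ is a horizontal domino. Its *slack* is the number of its cells covered by vertical dominoes.

**Lemma 3.** *Let $\Sigma$ be a set of cells in floor $0$, and let $K$ be even. Suppose that every $u$-path of $H$ cells starting in $\Sigma$ has slack at least $K$. Then flips within floors $[0,H+K)$ lead to a tiling in which no horizontal domino meets $\Sigma\times[0,K)$.*

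*Proof.* For a horizontal domino $d$ in these floors, let $\sigma(d)$ be the least slack of a $u$-path from $\Sigma$ to a cell of $d$, or $\infty$ if there is none. Raise $d$ by
$$\max\{0,\ K-2\lfloor\sigma(d)/2\rfloor\}.$$
Only dominoes below height $H$ move.

If $d'$ is the next horizontal domino above $d$ in some column, then the number of cells between them is even, say $2j$, and $\sigma(d')\le\sigma(d)+2j$. So column orders are preserved. If the lowest horizontal domino in a column of $\Sigma$ has height $h$, then it has $\sigma\le h$, and it ends at height at least $K$. ∎

## 3. A cut estimate

A *signed tiling* is an integer function $z$ on edges whose sum at every cell is $1$. Its *residual digraph* has a forward arc (black to white) on every edge, and a backward arc on every edge with $z>0$. *Adding* a simple directed cycle increases $z$ by one on its forward arcs and decreases $z$ by one on its backward arcs. This gives a signed tiling, and it does not increase the negative part of any entry.

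For a set $U$ of cells and an edge $e$ from black $b$ to white $w$, put $\nabla U(e)=1_U(w)-1_U(b)$. Then
$$\sum_e z(e)\nabla U(e)=\#\{\text{white cells of }U\}-\#\{\text{black cells of }U\}=\tfrac16\sum_e\nabla U(e).\tag{1}$$

**Lemma 4.** *If $|z|\le k$, then every cell reaches at least $c(r/k)^3$ cells within $r$ steps of the residual digraph. The same holds for the reversed digraph.*

*Proof.* After at most one step we are at a black cell. Let $B_j$ be the set of black cells reachable from it within $2j$ steps, and let $U$ consist of $B_j$ and all its neighbours. Then $\nabla U\ge0$, so by isoperimetry the quantity in (1) is at least $|B_j|^{2/3}$. Each edge with $z\nabla U>0$ has an end in $B_{j+1}\setminus B_j$. Hence
$$|B_{j+1}|\ge|B_j|+|B_j|^{2/3}/(6k),$$
which gives the claim. For the reversed digraph, exchange the colours. ∎

Given a large integer $D$, put $\ell=\lfloor D^{0.8}\rfloor$. Let $\bar z$ be the average of the translates of $z$ by the colour-preserving vectors in $[-\ell,\ell]^3$.

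A set $M$ of edges is *$L$-rich* if every cube of side $\lfloor L\rfloor$ contains edges of $M$ of all six types. If $M$ is $D^{1/400}$-rich, then
$$\overline{1_M}\ge cD^{-3/400}\ge2D^{-0.01}.\tag{2}$$

The next estimate combines flux with isoperimetry, an idea also behind the patching theorem of [CSW].

**Lemma 5.** *Let $D$ be sufficiently large. Let $Q\subset Q^+$ be boxes with sides between $D/100$ and $100D$, with $Q$ at distance at least $D/100$ from the complement of $Q^+$. Let $F$ be either empty or the set of horizontal edges of a box $G\subset Q$ of height two. Assume that:*

- *$z$ is a signed tiling with $|z|\le D^{0.01}$;*
- *on $Q^+$ we have $\bar z\ge D^{-0.01}$, and the negative entries of $z$ there have total size at most $D^{1.5}$;*
- *$\nabla U\ge0$ on all edges of $Q^+$ outside $F$;*
- *both $Q\cap U$ and $Q\setminus U$ have at least $D^{2.96}$ cells.*

*Then $I:=\sum_{e\subset Q^+}z(e)\nabla U(e)\ge D^{1.95}$.*

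*Proof.* Put $k=D^{0.01}$. We may assume $I\le D^2$. Applying (1) to $U\cap Q^+$ gives
$$\sum_{e\subset Q^+}\nabla U(e)=6I+O(kD^2).$$
Since $|F|=O(D^2)$, the set $U$ has $O(kD^2)$ boundary edges in $Q^+$.

*Smoothing.* The flow $z-\frac16$ is a cycle. A cycle differs from its translate by a unit vector by the boundary of the surface it sweeps out. Hence $\bar z-z=\partial g$ for a real 2-chain $g$ with coefficients $O(k\ell)$.

Choose a function $\chi$ on edges with values in $[0,1]$ and Lipschitz constant $O(1/D)$. Take it equal to $1$ on $Q$ and to $0$ within distance $2$ of the complement of $Q^+$. The oriented sum of $\nabla U$ around a unit square is zero. So the oriented sum of $\chi\nabla U$ is $O(1/D)$, and it vanishes for all but $O(kD^2)$ squares. Therefore
$$\sum_e\chi(\bar z-z)\nabla U=O(k^2\ell D)=O(D^{1.82}).$$
Also $\sum_{e\subset Q^+}(1-\chi)z\nabla U\ge-D^{1.5}$. Thus
$$I\ge\sum_e\chi\bar z\nabla U-O(D^{1.82}).\tag{3}$$

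*Edges in $F$.* Let $h(v)\ge0$ be the sum of $\bar z$ over the edges of $F$ at $v$. Summing over the vertical edges $bw$ of $G$, on which $\nabla U\ge0$, we get
$$\sum_F\bar z\nabla U=\sum_{bw}\big(h(w)1_U(w)-h(b)1_U(b)\big)\ge-\sum_{bw}|h(w)-h(b)|.$$
Away from the sides of $G$, each cell meets one edge of $F$ of each horizontal type. The values of $\bar z$ on nearby edges of the same type differ by $O(k/\ell)$. So the last sum is $O(kD^2/\ell+kD)=O(D^{1.21})$.

*Other edges.* All other terms of the sum in (3) are nonnegative. At least $c(D^{2.96})^{2/3}$ boundary edges of $U$ lie in $Q$ and outside $F$. If $F$ is empty, this is isoperimetry. Otherwise, delete the two floors of $G$ from $Q$, close up, and apply isoperimetry. This removes only $O(D^2)$ cells, and each boundary edge across the seam yields a vertical boundary edge in its column.

Altogether, $I\ge cD^{1.963}-O(D^{1.82})\ge D^{1.95}$. ∎

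## 4. Connecting tilings by small rearrangements

In this section the torus has even sides between $n/2$ and $n$. We take $n$ large and $D$ an integer of order $n^{1/8}$.

**Proposition 6.** *There is an absolute integer $C_1$ with the following property. Suppose that $s,s'$ have equal flux and that $M=s\cap s'$ is $D^{1/400}$-rich. Then they are joined by a sequence of tilings in which consecutive terms differ only inside a cube of radius $C_1D$.*

*Proof.* Call a signed tiling $z$ *sparse* if $z\ge-D^{0.005}$ and
$$\sum_{e\subset Q}(1_M(e)-z(e))_+\le D^{1.1}$$
for every cube $Q$ of side $D$. We first join $s$ to $s'$ through sparse signed tilings, changing one unit square at a time. We then repair these by a local rule.

**Step 1: a path of signed tilings.** List the black cells on the cycles of $s\triangle s'$, one cycle after another, each in cyclic order. Regard them as beads. The *kind* of a bead is the type of its $s'$-domino minus the type of its $s$-domino. There are at most 18 kinds. Since the fluxes agree, the kinds of all the beads sum to zero.

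Split this necklace in two, split each part again, and continue for $\lceil3\log_2n\rceil$ rounds. A part obtained in round $j$ is a union of $O(\log n)$ intervals. Its count of each kind is within one of $2^{-j}$ times the total count, so its kinds sum to $O(1)$. Each final part has at most 18 beads.

Order the beads by the leaves of the resulting binary tree. An initial segment $X$ in this order is a union of $O(\log n)$ parts and at most 18 further beads. So it consists of $O(\log^2n)$ intervals of the original list, and its kinds sum to $O(\log n)$.

Let $f_X$ be the indicator of the following edge set: black cells in $X$ use their $s'$-domino, and all other black cells use their $s$-domino. Then $f_X\ge1_M$. Every white cell $w$ has degree $d_w\in\{0,1,2\}$, and $d_w=1$ for all but $O(\log^2n)$ of them.

For each $w$, fix a path $\pi_w$ from the origin to $w$ made of at most three axis-parallel segments, each of length less than $n$. Viewing paths as flows,
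$$y_X=f_X-\sum_w(d_w-1)\pi_w$$
is a signed tiling. The cycle $y_X-s$ has total displacement $O(n\log^2n)$, so its homology class is $O(\log^2n)$. Subtract the corresponding multiples of the three coordinate loops through the origin, to get $z_X$ with $z_X-s$ null-homologous. The first and last $z_X$ are $s$ and $s'$.

Adding one bead to $X$ changes $z_X$ by a null-homologous closed walk with $O(1)$ segments of length $O(n)$. This walk lifts to a closed walk in $\mathbb Z^3$. Contract it by exchanging adjacent perpendicular segments, sweeping the rectangle they span one unit square at a time, row by row. Every intermediate walk has $O(1)$ segments of length $O(n)$.

Each signed tiling obtained in this way is some $f_X$ plus $O(\log^2n)$ axis-parallel segments of length $O(n)$. It is therefore sparse.

**Step 2: removing one negative unit.** Let $z$ be negative on an edge from $b$ to $w$. Let $Q,Q^+$ be the cubes of radii $D,2D$ about $b$, and assume that $z$ satisfies the first two hypotheses of Lemma 5. We claim that there is a residual path from $w$ to $b$ in $Q^+$ of length at most $D^{1.1}$.

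Suppose not. Let $B_j$ be the set of black cells reachable from $w$ inside $Q^+$ within $2j+1$ steps, and let $U_j$ consist of $B_j$ and its neighbours. Take $D\le j\le D^{1.1}/3$. Then $U_j$ contains all cells reachable from $w$ within $D/2$ steps, and no cell that reaches $b$ within $D/2$ steps. By Lemma 4, both families have at least $cD^{2.97}$ cells.

Lemma 5, with $F$ empty, now gives $|B_{j+1}\setminus B_j|\ge D^{1.94}/6$. Summing over $j$ exceeds $|Q^+|$, a contradiction.

Closing a shortest such path with the forward arc $bw$ gives a cycle. Adding it increases $z(bw)$ by one.

**Step 3: local repair.** Partition the torus into boxes with sides between $D$ and $2D$, and assign each edge to the box of its black end. Colour the boxes with a bounded number of colours, so that boxes of the same colour are more than $10D$ apart.

Given a sparse $z$, process the colours in turn. In each box, remove the negative units one at a time by Step 2. Use a fixed order on edges, and always take the first shortest path in a fixed order.

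At most $O(D^{1.1})$ of these cycles meet any cube of side $10D$, and each has length $O(D^{1.1})$. By (2), at every stage
$$\bar z\ge2D^{-0.01}-O(D^{2.2}/\ell^3)\ge D^{-0.01}.$$
Negative parts never increase, and the vertex sums give $z\le1+5D^{0.005}$. So Step 2 always applies.

The output is a tiling, and it equals $z$ if $z$ was already a tiling. Each colour round has range of dependence $O(D)$. So inputs that differ on one unit square give outputs that differ only in a cube of radius $C_1D$. Apply this repair to the path from Step 1. ∎

## 5. Spreading vertical space

We choose a large constant $T$, then a larger constant $j_0$, and finally let $n$ be large. Put
$$R=T^3,\qquad \lambda=\lfloor n^{1/4000}\rfloor.$$

### Plates

Let $m$ be the largest multiple of 3000 with $m\le n/T$. Cutting each axis at the points $\lfloor jn/m\rfloor$ divides the torus into *blocks* with sides $T$ or $T+1$, indexed by $(b_1,b_2,b_3)\in(\mathbb Z/m)^3$.

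For even $b_3$, let $(\alpha,\beta)$ run periodically through the four elements of $\{0,20\}^2$ as $b_3/2$ increases. In layer $b_3$, discard the blocks with $b_1\equiv\alpha$ or $b_2\equiv\beta\pmod{40}$. What remains consists of $39\times39\times1$ arrays of blocks, the *candidates with axis 3*. Define candidates with axes 1 and 2 by permuting coordinates.

A candidate with axis $i$ is a *plate* if $b_1+b_2+b_3$ is within 490 of $1000i$ modulo 3000 for all its blocks. Distinct plates are more than $T$ apart.

Regard the axis of a plate as vertical. Its *core* consists of two middle floors, with a margin of width $\lceil T/2\rceil$ removed along the sides.

A domino is *exterior* if it is not contained in any plate. A *variant* of $t$ is a tiling with the same exterior dominoes. A plate is *ready* if its core contains no horizontal domino, and *usable* if it is ready in some variant. Different plates can be rearranged independently.

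**Lemma 7.** *If $t$ is $T^{1/400}$-rich within distance $T$ of a plate, then the plate is usable.*

*Proof.* Let $\Omega$ be the union of the dominoes contained in the plate, and let $F$ be the set of horizontal edges of the core. Choose a retiling $t'$ of $\Omega$ with the fewest dominoes in $F$. Suppose that one remains, from black $b$ to white $w$.

Restrict the residual digraph of $t'$ to $\Omega$ and delete the forward arcs in $F$. Let $U$ be the set reachable from $b$. Then $w\notin U$, since otherwise adding a cycle would reduce the number of dominoes in $F$. Every white cell of $U$ has its $t'$-partner in $U$. Thus $U$ has more black cells than white cells, and (1) gives
$$\sum_{e\in t}\nabla U(e)<0.\tag{4}$$
Also $\nabla U\ge0$ on all edges of $\Omega$ outside $F$.

Let $Q^+\subset\Omega$ be the plate without its outer layer of cells. Let $Q$ be the plate without an outer layer of thickness $\lfloor T/4\rfloor$.

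Starting at $b$, repeatedly move to the cell above and then to its $t'$-partner. Each such pair of steps gains one or two floors and moves at most one unit sideways. Stop about $T/8$ above the core, and apply Lemma 4 with $r=\lfloor T/20\rfloor$. This gives $|Q\cap U|\ge cT^3$. The same argument from $w$ in the reversed digraph gives $|Q\setminus U|\ge cT^3$.

Apply Lemma 5 to $t$ with $D=T$, using (2). It shows that the part of the sum (4) inside $Q^+$ is positive. The other terms are nonnegative, because dominoes of $t$ that meet $U$ lie in $\Omega$. This is a contradiction. ∎

### Good cells

Let $u,q,q'$ be mutually perpendicular coordinate unit vectors. A *run* is a $u$-path with $\lfloor T/2\rfloor$ steps, each equal to $u+q$ or $u+q'$, whose cells all lie outside the plates. All choices of $u,q,q'$ are allowed.

A cell is *good* if the cube of radius $R$ about it meets only usable plates and contains the start of no run. Goodness depends only on the exterior dominoes.

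**Lemma 8.** *In any variant of $t$, consider a $u$-path with $R$ steps starting at a good cell.*

1. *For each choice of $q,q'$, it has a step other than $u+q$ and $u+q'$.*
2. *It crosses the core of a usable plate whose axis is parallel to $u$, away from the sides of the core. If that plate is ready, the crossing contributes at least two to the slack.*

*Proof.* Suppose that $50T$ consecutive steps belong to $\{u+q,u+q'\}$. This part of the path is monotone in every coordinate. If it meets a plate, it leaves that plate for good within $40T$ steps, and its next $T$ cells avoid all plates. So it contains a run, which is impossible. This proves (1).

Now choose $q,q'$ with $u-q-q'=\pm(1,1,1)$. Every step has nonnegative inner product with this vector. The product is positive unless the step is $u+q$ or $u+q'$. By the previous paragraph, the coordinate sum changes by at least $T^2/200$ during the first $\lfloor R/2\rfloor$ steps. For large $T$, the path therefore visits a block whose index sum is within 3 of $1000i$ modulo 3000, where $u=\pm e_i$.

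In its next $12T$ steps, the path crosses four consecutive even layers of blocks. In each horizontal coordinate it stays within 13 consecutive block indices. So in each of them it avoids either the residues $-1,0,1$ or the residues $19,20,21$ modulo 40.

In one of the four layers, the path thus crosses a candidate at least one block away from its sides. All index sums in this candidate are within 490 of $1000i$, so it is a plate. It is usable because the starting cell is good. ∎

### Growth from a seed

A *track of length $j$* is a sequence of $j$ cells whose successive differences equal $4Ru$ plus a vector perpendicular to $u$ of norm at most $4R$, for one fixed direction $u$. It is *bad* if at least $j/4$ of its cells are not good. Taking every $4R$-th cell of a $u$-path gives a track.

A cell $o$ is *safe* if, for each $j_0\le j\le\lambda$, no bad track of length $j$ starts within distance $j^3$ of $o$. Fix a central cell in each plate. A safe cell $o$ is a *seed* if every usable plate whose centre is within Euclidean distance $j_0^3$ of $o$ is ready.

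**Proposition 9.** *Suppose that $t$ has a seed and no bad track of length $\lambda$. Then $t$ is equivalent to a variant in which every $u$-path of $4R\lambda$ cells has slack at least two.*

*Proof.* We make all usable plates ready, in order of the Euclidean distance of their centres from the seed $o$. The conclusion then follows from Lemma 8.

Suppose that the next plate to be treated is at distance $r>j_0^3$. Write its centre as $o+x$, with $x\in\mathbb Z^3$ of Euclidean length $r$. Let $s$ be the current variant. Let $s'$ be obtained from it by rearranging this plate so that it is ready. We must show $s\sim s'$.

Choose $u$ with $u\cdot x=-\|x\|_\infty$, and choose $q,q'$ with $q\cdot x\ge0$ and $q'\cdot x\ge0$. Every step $\Delta$ of a $u$-path satisfies $\Delta\cdot x\le0$. Moreover,
$$\Delta\cdot x\le-r/2\quad\text{unless }\Delta\in\{u+q,u+q'\}.\tag{5}$$

The plate lies in the cube of radius $D_0=40T$ about its centre. Take $u$ as up, and let $\Sigma$ be the bottom floor of the corresponding box $C$ in Lemma 2. Put
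$$j=\min\{\lambda,\lceil(2r)^{1/3}\rceil\}\ge j_0.$$

Consider any $u$-path of $s$ with $4Rj$ cells that starts in $\Sigma$. Its track is not bad, so each half of the track has at least $j/5$ good cells. By Lemma 8(1), the first half of the path has at least $j/5$ steps outside $\{u+q,u+q'\}$.

Lift the path to $\mathbb Z^3$, and let $o+v$ be a cell in its second half. By (5), in the Euclidean norm,
$$|v|^2=r^2+2x\cdot(v-x)+|v-x|^2\le r^2-\frac{rj}{5}+O(rT)+O(R^2j^2).$$
Since $j_0\le j=O(r^{1/3})$, taking $j_0$ large gives $|v|\le r-j/20$.

Every plate met by the second half therefore has its centre closer to $o$ than $r$. If usable, it is already ready. By Lemma 8(2), the path has slack at least $j/5$, which is at least $K(D_0)$ for large $j_0$.

Lemma 3 now clears $C$ of horizontal dominoes. Its flips take place above the plate, so they apply to both $s$ and $s'$. Lemma 2 then gives $s\sim s'$. ∎

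## 6. Random tilings have a seed

Let $t$ be a uniformly random tiling of $(\mathbb Z/n)^3$.

**Lemma 10.** *Put $\kappa=2^{-1/324}$. For any $a+b$ pairwise disjoint edges, the probability that the first $a$ belong to $t$ and the other $b$ do not is at most $2.2^{-a}\kappa^b$.*

*Proof.* We use reflection positivity of dimers, which goes back to Heilmann and Lieb [HL]. Let $\tau_v$ be the direction from $v$ to its partner, with its $i$-th coordinate negated when $v_i$ is odd. Reflections in planes bisecting edges simply permute these spins.

Given the dominoes that cross a pair of opposite planes, the two halves of the tiling are independent and their laws are mirror images. So the spins are reflection positive, and the chessboard estimate applies.

Let $Z$ be the number of tilings. For a fixed direction $q$, exactly one tiling has $\tau_v=q$ everywhere. Prescribing a domino prescribes two spins, so it contributes the factor
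$$Z^{-2/n^3}\le e/6<1/2.2.$$

Forbidding a domino forbids one value of one spin. This contributes $(Z'/Z)^{1/n^3}$, where $Z'$ counts the tilings that split into a fixed family of $n/2$ double floors. It remains to show $Z\ge2^{n^3/324}Z'$.

In a uniform tiling of one double floor, each horizontal edge has the same probability $p$. Two adjacent columns both hold vertical dominoes with probability at least $1-8p$. A flip shows that this probability is at most $p$. Hence $p\ge1/9$.

Fix a perfect matching of $(\mathbb Z/n)^2$. In a uniform split tiling, let $N$ count the pairs of dominoes that lie over an edge of this matching and face each other across a cut. Different double floors are independent, so
$$\mathbb EN=\frac n2\cdot\frac{n^2}2\,p^2\ge\frac{n^3}{324}.$$
Any subset of these pairs can be flipped, and the result determines both the subset and the original tiling. Thus $Z\ge Z'\,\mathbb E2^N\ge Z'\,2^{\mathbb EN}$. ∎

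**Proposition 11.** *With probability at least $1-e^{-c\lambda}$, where $c>0$ does not depend on $n$, the tiling $t$ has a seed and no bad track of length $\lambda$.*

*Proof.* Say that an event has *weight at most $w$ on a set $\Lambda$* if it is covered by events as in Lemma 10 that involve only cells of $\Lambda$ and whose bounds sum to at most $w$. Weights bound probabilities. They multiply when we intersect events on disjoint sets.

Put $L=\lfloor T^{1/400}\rfloor$. By Lemma 7, if a cell is not good, then near it either a run starts or a cube of side $L$ lacks some type of domino.

There are at most $24\cdot2^{\lfloor T/2\rfloor}$ possible runs from a given cell, and each prescribes $\lfloor T/2\rfloor$ disjoint dominoes. A cube of side $L$ contains at least $L^3/4$ edges of each type, and edges of one type are disjoint. So the event that a given cell is not good has weight at most
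$$\varepsilon=O(R^3)\big((2/2.2)^{\lfloor T/2\rfloor}+\kappa^{L^3/4}\big)$$
on the cube of radius $2R-1$ about that cell.

These cubes are disjoint along a track. Since $\varepsilon$ decays faster than any power of $T$, we can fix $T$ so that, for $1\le j\le\lambda$, the existence of a bad track of length $j$ from a given cell has weight at most
$$6(9R)^{2j}\,2^j\,\varepsilon^{j/4}\le2^{-j}.$$
In particular, a bad track of length $\lambda$ exists with probability at most $n^32^{-\lambda}$.

For large $j_0$, the event that $o$ is unsafe has weight at most
$$\sum_{j\ge j_0}(3j^3)^32^{-j}\le\frac1{16}$$
on the cube of radius $2\lambda^3$ about $o$. Fix $\lambda$ cells at mutual distance greater than $\lambda^4$. The probability that at least half of them are unsafe is at most $2^\lambda16^{-\lambda/2}=2^{-\lambda}$.

Now condition on the exterior dominoes. They determine which cells are safe. The tilings inside the plates are conditionally independent and uniform, and each usable plate is ready with probability at least $6^{-(40T)^3}$.

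Hence the safe cells among those fixed are seeds independently, each with probability at least some $p_0=p_0(T,j_0)>0$. If at least $\lambda/2$ are safe, the probability that none is a seed is at most $(1-p_0)^{\lambda/2}$. ∎

## 7. Proof of the theorem

Take $e_3$ as up and put
$$H=4R\lambda,\qquad D=\lambda^{500},\qquad K=K(C_1D).$$
Then $D$ has order $n^{1/8}$ and $K=O(n^{1/2})$. For large $n$ we have $3HK<n$ and $10H\le D^{1/400}$.

For $0\le i<K/2$, call the floors $[3Hi,3Hi+H+2)$ a *working layer*. Let $Y$ be the set of cells outside all plates and all working layers.

Call $t$ *compressible* if it is equivalent to a tiling $t^\flat$ that has the same dominoes inside $Y$, and no horizontal dominoes in the bottom two floors of any working layer. Apply Propositions 9 and 11, and then Lemma 3 in each working layer. This shows that a uniform tiling is compressible with probability at least $1-e^{-c\lambda}$.

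**Claim.** *If $t,t'$ are compressible, have equal flux, and their common dominoes inside $Y$ form a $10H$-rich set, then $t\sim t'$.*

*Proof.* Two consecutive floors without horizontal dominoes can be deleted. In each column this removes one vertical domino or merges two. Deleting the $K$ designated floors of $t^\flat$ gives a tiling $\hat t$ of the $n\times n\times(n-K)$ torus, with the same flux. Define $\hat t'$ likewise.

For a tiling $s$ of this smaller torus, let $s^+$ be obtained by inserting $K$ floors without horizontal dominoes above floor $n-K-1$. By shifting, $t\sim\hat t^{\,+}$ and $t'\sim(\hat t')^+$.

The set $\hat t\cap\hat t'$ is still $10H$-rich. By Proposition 6, it therefore suffices to prove $s^+\sim(s')^+$ when $s,s'$ differ only in a cube of radius $C_1D$. In both tilings, shift the inserted floors until they lie directly above this cube. Lemma 2 then applies. ∎

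**The set $\mathcal G$.** Call a tiling *abundant* if every cube of side $10H$ contains at least $\lambda$ of its dominoes of each type inside $Y$.

Each such cube contains at least $\lambda^2$ blocks lying in $Y$, and hence at least $\lambda^2$ edges of each type inside $Y$. Choose $\lambda$ disjoint groups of $\lambda$ such edges and apply Lemma 10 to each group. A uniform tiling fails to be abundant with probability at most $6n^3\lambda\kappa^\lambda$.

There is also an abundant compressible tiling $t_0\sim t_\oplus$. To construct it, divide $t_\oplus$ into $2\times2\times2$ cubes. In each such cube contained in $Y$, use flips to make all four dominoes parallel to axis 1, 2 or 3, according to the height of the cube modulo 3. Every block in $Y$ then contains all six types, and the working layers are unchanged.

There are at most $n^7$ flux values. For each nonzero value $f$ attained by an abundant compressible tiling, fix one such tiling $t_f$. By Lemma 10, the common dominoes of a uniform $t$ and $t_f$ inside $Y$ are $10H$-rich for all these $f$ and for $f=0$, except with probability $6n^{10}\kappa^\lambda$.

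Let $\mathcal G$ be the set of abundant compressible tilings with this last property. Its complement has probability at most $e^{-c'\lambda}$. By the Claim, every $t\in\mathcal G$ satisfies $t\sim t_{\phi(t)}$. This proves the main assertion. It also shows that every zero-flux member of $\mathcal G$ is equivalent to $t_\oplus$.

**Conditioning.** Two independent tilings have equal flux with probability at least $n^{-7}$, by Cauchy–Schwarz. Since $2n^7e^{-c'\lambda}\le e^{-n^\gamma}$ for large $n$, statement 2 follows.

For statement 1, condition on the dominoes that cross two opposite planes perpendicular to $e_1$. They determine $\phi_1$. Reflection in these planes exchanges the colours, so it negates the second and third coordinates of each type. Hence $n(\phi_2,\phi_3)=V-V'$, where $V,V'$ are conditionally independent, identically distributed, and take at most $n^6$ values. By Cauchy–Schwarz,
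$$\mathbb P(\phi_2=\phi_3=0\mid\phi_1)\ge n^{-6}.$$
In particular $\mathbb P(\phi_2=0)\ge n^{-6}$, and by symmetry $\mathbb P(\phi_1=0)\ge n^{-6}$. Thus $\mathbb P(\phi=0)\ge n^{-12}$. Since $n^{12}e^{-c'\lambda}\le e^{-n^\gamma}$ for large $n$, statement 1 follows. ∎
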